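\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Flat Manifolds with Alternating or Symmetric Holonomy]{Minimal Dimensions of Flat Manifolds with Alternating or Symmetric Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Szczepa\'nski has asked for the least dimension of a closed flat manifold with a given holonomy group, singling out the symmetric groups as a case where almost nothing is known. We show that for $S_n$ and $A_n$ this dimension is $F(n)+O(1.89^n)$, where $F(n)=2^{n+o(n)}$ is an explicit sum of character degrees indexed by primes. For almost all $n$ it is asymptotic to $n^{3/2}2^n/(4\sqrt{2\pi}\log n)$. We also show that the exponential growth rate is unchanged if almost flat manifolds are allowed.
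\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the alternating group $A_n$ or the symmetric group $S_n$. This paper concerns extensions
\begin{equation}\label{ext}
0 \rightarrow L \rightarrow \Gamma \rightarrow G \rightarrow 1, \qquad L\cong \ZZ^d .
\end{equation}
The groups $\Gamma$ that are torsion-free, with $G$ acting faithfully on $L$, are precisely the fundamental groups of the closed flat $d$-manifolds with holonomy group $G$ (see \cite{Ch}). Write $m(G)$ for the least $d$ for which such a manifold exists.

Auslander and Kuranishi \cite{AK} proved that every finite group is the holonomy group of a flat manifold; their construction gives $m(S_n)\le n!+1$. Finding the least dimension is the first problem on Szczepa\'nski's list \cite{Sz}, where it is posed for almost flat manifolds as well. The answer is known for cyclic groups, for several families of $p$-groups \cite{HMSS}, and for $PSL_2(p)$ by work of Plesken \cite{Pl}. In particular $m(A_5)=15$, and this is the least dimension for any nonsolvable holonomy group \cite{LS}. Szczepa\'nski remarks that ``almost nothing is known for the symmetric groups'', and to our knowledge even the rate of growth of $m(S_n)$ has not been found.

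We determine $m(S_n)$ and $m(A_n)$ up to an exponentially small relative error. For a prime $p$ with $5\le p\le n$, define a partition of $n$ by
\[
\lambda(n,p)=\begin{cases}(n-p,\,p-2,\,1,\,1) & \text{if } 2p\le n+2,\\ (p-2,\,n-p+1,\,1) & \text{if } 2p\ge n+3.\end{cases}
\]
By the hook formula, the corresponding character of $S_n$ has degree
\begin{equation}\label{deg}
f^{\lambda(n,p)}=\begin{cases}\displaystyle\binom np\binom{p-1}2\frac{n-2p+3}{n-p+3} & \text{if } 2p\le n+2,\\[3mm] \displaystyle\binom np\frac{(p-1)(2p-n-2)}{n-p+2} & \text{if } 2p\ge n+3.\end{cases}
\end{equation}
Call a prime $p\le n$ \emph{large} if $p>\frac n3+1$, and \emph{small} otherwise. For $n\ge 12$ put
\[
F(n)=\sum_{p \text{ large}} f^{\lambda(n,p)},\qquad E(n)=\binom n2+\sum_{p \text{ small},\ p\ne2}\binom np\binom{p-1}2 .
\]
The main results are a lower bound and a construction.

\begin{theorem}\label{lower}
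Let $n\ge12$. If the group $\Gamma$ in $(\ref{ext})$ has no element of large prime order, then $d\ge F(n)$. In particular $m(G)\ge F(n)$.
\end{theorem}

\begin{theorem}\label{upper}
Let $n\ge 12$ and let $G=A_n$ or $S_n$.
\begin{itemize}
\item[{\rm (i)}] There is an extension $(\ref{ext})$ with $d=F(n)$ in which $\Gamma$ has no element of large prime order.
\item[{\rm (ii)}] There is a closed flat manifold of dimension $F(n)+E(n)$ with holonomy group $G$.
\end{itemize}
\end{theorem}

Thus the contribution of the large primes is found exactly. We do not find the exact value of $m(G)$, because our treatment of the small primes is not optimal, but their contribution is negligible.

\begin{cor}\label{growth}
For $G=A_n$ or $S_n$ we have $m(G)=F(n)+O(1.89^n)$. Moreover:
\begin{itemize}
\item[{\rm (i)}] If $\delta$ is the distance from $n/2$ to the nearest prime, then $m(G)=2^ne^{-2\delta^2/n}\,n^{O(1)}$. In particular $m(G)=2^{n+O(n^{1/20})}$, and $m(G)\sim F(n)$.
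\item[{\rm (ii)}] We have $m(G)=O(n^{3/2}2^n/\log n)$, and as $n\to\infty$ through a set of integers of density $1$,
\[
m(G)\sim \frac{n^{3/2}\,2^n}{4\sqrt{2\pi}\,\log n}.
\]
\end{itemize}
\end{cor}

For almost flat manifolds we obtain the exponential growth rate.

\begin{theorem}\label{nil}
Let $n\ge12$ and let $G=A_n$ or $S_n$. An almost flat manifold with holonomy group $G$ has dimension at least $\sum_{n/2<p\le n}f^{\lambda(n,p)}$, the sum being over primes. The least dimension of such a manifold is $2^{n+O(n^{1/20})}$.
\end{theorem}

Our method comes from the paper of Guralnick and Liebeck \cite{GL} on permutation degrees of nonsplit extensions of $A_k$. For an odd prime $p$ dividing $k$, they take the module induced from the sign character of the stabilizer of a pair. Its cohomology vanishes by the Eckmann--Shapiro Lemma, so the long exact sequence gives a nonzero class on a submodule with the composition factors of $S^{(k-2,1,1)}$. For their lower bound they use Frobenius reciprocity to compare an arbitrary kernel with an induced module. We use an integral form of their class with $k=p$, and induce it to $S_n$. The same vanishing argument, applied to triples, then cuts the induced lattice down to an irreducible one. In \cite{GL} the exponential lower bound suggested by Babai turns out to be false; once torsion is forbidden, the answer is exponential.

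Several other ingredients are also known. Inducing classes from subgroups is a standard way to build flat manifolds (see \cite{Ch,CW}). Working one prime at a time in the principal block goes back to Plesken \cite{Pl} and to Hiss and Szczepa\'nski \cite{HS}. Lemma \ref{cyclic} below is an instance of Plesken's method for cyclic Sylow subgroups, although we prove it without Brauer trees. The main term in Corollary \ref{growth}(ii) comes from the primes just below $n/2$, for which the Sylow subgroups are not cyclic.

Theorem \ref{lower} is proved in \S\ref{lowerbound}, and the two parts of Theorem \ref{upper} in \S\ref{largeprimes} and \S\ref{smallprimes}. Corollary \ref{growth} is deduced in \S\ref{asymp}, and \S\ref{almostflat} deals with Theorem \ref{nil}.

We write $S^\lambda$ for the rational Specht module of a partition $\lambda$, and $f^\lambda$ for its dimension. When a prime $p$ is fixed, $R$ denotes the local ring $\ZZ_{(p)}$. A lattice is a module that is free of finite rank over $\ZZ$ or $R$. The \emph{constituents} of an $S_n$-lattice $L$ are the partitions $\lambda$ such that $S^\lambda$ occurs in $\QQ\otimes L$. The module induced from a $Y$-module $U$ to a group $X$ is $U_Y^X$. A module for the first factor of a direct product is regarded as a module for the product, with the second factor acting trivially.

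\section{Lower bounds: proof of Theorem \ref{lower}}\label{lowerbound}

We begin with three standard facts; see \cite{Br} for the cohomology and \cite{JK} for the symmetric groups. Fix a prime $p$.

\smallskip
(A) Call a class in $H^2(G,L)$ \emph{$p$-special} if its restriction to every subgroup of order $p$ is nonzero. The group $\Gamma$ in (\ref{ext}) has no element of order $p$ if and only if its class is $p$-special. The group $H^2(G,R\otimes L)$ is the $p$-part of $H^2(G,L)$, compatibly with restriction, and every $RG$-lattice has the form $R\otimes L$. So we may construct and study $p$-special classes over $R$.

\smallskip
(B) The Eckmann--Shapiro isomorphism $H^2(X,U_Y^X)\to H^2(Y,U)$ is restriction to $Y$ followed by projection onto $U$. Hence if $\beta\in H^2(Y,U)$ is nonzero on a subgroup $C\le Y$, then the corresponding class in $H^2(X,U_Y^X)$ is nonzero on $C$ and on all its $X$-conjugates.

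\smallskip
(C) Write $\lambda\succ\nu$ if $\lambda$ is obtained from $\nu$ by adding nodes, no two in the same column. By Pieri's rule, the module induced to $S_n$ from the $(S_k\times S_{n-k})$-module $S^\nu$ is the sum of the $S^\lambda$ with $\lambda\succ\nu$, each occurring once. The \emph{residue} of the node in row $i$ and column $j$ is $j-i$ modulo $p$. Call a partition of $n$ \emph{principal} if the residues of its nodes are $0,1,\ldots,n-1$, counted with multiplicity. By the Brauer--Robinson theorem, these partitions label the principal $p$-block. The idempotent $e$ of this block lies in $RS_n$. For an $RS_n$-lattice $L$ we call $eL$ the \emph{principal summand}; it contains exactly the principal constituents of $L$, and $H^2(S_n,L)=H^2(S_n,eL)$.

\smallskip
The first lemma collects the combinatorics needed for both bounds. For $n=2p+r$ with $0\le r\le p-4$, put
\[
\mu(n,p)=(p-1,\,p-2,\,r+2,\,1).
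\]

\begin{lemma}\label{strips}
Let $p\ge5$ and let $\lambda$ be a principal partition of $n$.
\begin{itemize}
\item[{\rm (i)}] If $p\le n<2p$ and $\lambda\succ(p-2,1,1)$, then $\lambda=\lambda(n,p)$.
\item[{\rm (ii)}] If $n=2p$ and $\lambda\succ(p-2,1,1)$, then $\lambda$ is one of $(2p-2,1,1)$, $(2p-3,1,1,1)$ and $(p,p-2,1,1)$.
\item[{\rm (iii)}] If $2p\le n\le 3p-4$ and $\lambda\succ(p,p-2,1,1)$, then $\lambda=\lambda(n,p)$.
\item[{\rm (iv)}] If $2p\le n\le 3p-4$ and $\lambda\succ(p-1,p-2,1,1)$, then $\lambda=\lambda(n,p)$ or $\mu(n,p)$.
\end{itemize}
\end{lemma}

\begin{proof}
The partitions $(p-2,1,1)$, $(p,p-2,1,1)$ and $(p-1,p-2,1,1)$ are principal. So if the smaller partition has size $k$, the added nodes have residues $k,k+1,\ldots,n-1$.

The nodes that can be added to $(p-2,1,1)$ are as follows: nodes of residues $p-2,p-1,0,\ldots$ in row 1; at most $p-3$ nodes, of residues $0,\ldots,p-4$, in row 2; and one node of residue $p-3$ in row 4.

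In (i) the residues required are $0,\ldots,n-p-1$. These do not include $p-1$, so row 1 receives at most one node. The nodes still available have distinct residues, so $\lambda$ is determined. It is $(p-2,n-p+1,1)$ if $n\le 2p-3$, it is $(p-2,p-2,1,1)$ if $n=2p-2$, and it is $(p-1,p-2,1,1)$ if $n=2p-1$. In each case this is $\lambda(n,p)$.

In (ii) each residue is required once. If row 2 receives no node, we get one of the first two partitions. Otherwise the residue $0$ is used in row 2, so row 1 receives at most two nodes. Rows 2 and 4 must then be filled, and $\lambda=(p,p-2,1,1)$.

In (iii) and (iv) write $n=2p+r$. Nodes can be added only in rows $1,2,3$ and $5$. The first node added in row 2, 3 or 5 has residue $p-3$, $p-1$ or $p-4$ respectively. In (iii) the residues required are $0,\ldots,r-1$, with $r-1\le p-5$, so all the nodes go in row 1. In (iv) they are $-1,0,\ldots,r-1$, which excludes rows 2 and 5. The first nodes added in rows 1 and 3 both have residue $-1$, and this residue is required only once. So all the nodes go in row 1, or all go in row 3.
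\end{proof}

Next we describe the basic cohomology class. Let $P_k$ be the permutation module for $S_k$ over $R$, with basis $e_1,\ldots,e_k$, and define
\[
\partial(e_{i_1}\wedge\cdots\wedge e_{i_t})=\sum_{j=1}^t(-1)^{j-1}e_{i_1}\wedge\cdots\wedge\widehat{e_{i_j}}\wedge\cdots\wedge e_{i_t}.
\]
The complex $(\wedge^*P_k,\partial)$ is exact, since $x\mapsto e_1\wedge x$ is a contracting homotopy. For $p$ odd we obtain an exact sequence of $RS_p$-lattices
\begin{equation}\label{koszul}
0\rightarrow T\rightarrow \wedge^2P_p\rightarrow P_p\rightarrow R\rightarrow 0,
\end{equation}
where $\QQ\otimes T\cong\wedge^2S^{(p-1,1)}\cong S^{(p-2,1,1)}$. Let $\tau\in H^2(S_p,T)$ be its class.

\begin{lemma}\label{basic}
Let $p$ be odd.
\begin{itemize}
\item[{\rm (i)}] The class $\tau$ is $p$-special.
\item[{\rm (ii)}] Let $Y=S_p\times K$ with $|K|$ prime to $p$, and let $L$ be an $RY$-lattice. If $H^2(Y,L)\ne0$, then $\Hom_Y(T,L)\ne0$.
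\end{itemize}
\end{lemma}

\begin{proof}
As $RY$-modules, $P_p$ is induced from $S_{p-1}\times K$, and $\wedge^2P_p$ is induced from the sign character of the first factor of $S_2\times S_{p-2}\times K$. These subgroups have order prime to $p$, so both modules are projective. Hence $H^2(Y,L)$ is a quotient of $\Hom_Y(T,L)$, giving (ii). If $C\le S_p$ has order $p$, the connecting maps of (\ref{koszul}) give an isomorphism from the Tate group $\hat H^0(C,R)=\ZZ/p$ to $H^2(C,T)$. It takes $1$ to the restriction of $\tau$, giving (i).
\end{proof}

\begin{lemma}\label{cyclic}
Let $p\ge5$ and $p\le n<2p$. If $L$ is an $RS_n$-lattice with $H^2(S_n,L)\neq0$, then $\lambda(n,p)$ is a constituent of $L$.
\end{lemma}

\begin{proof}
By (C) we may assume that $L=eL$. The subgroup $Y=S_p\times S_{n-p}$ contains a Sylow $p$-subgroup of $S_n$, so $H^2(Y,L)\ne0$. Hence $\Hom_Y(T,L)\ne0$ by Lemma \ref{basic}(ii). By Frobenius reciprocity and Pieri's rule, $L$ has a constituent $\lambda\succ(p-2,1,1)$. Now apply Lemma \ref{strips}(i).
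\end{proof}

For the remaining large primes we pass to a subgroup in which a $p$-cycle generates a Sylow subgroup.

\begin{lemma}\label{noncyclic}
Let $p\ge5$ and $2p\le n\le3p-4$. Let $L$ be an $RS_n$-lattice, and suppose that some class in $H^2(S_n,L)$ is nonzero on the subgroup generated by a $p$-cycle. Then $\lambda(n,p)$ or $\mu(n,p)$ is a constituent of $L$.
\end{lemma}

\begin{proof}
Again we may assume that $L=eL$. Write $n=2p+r$, and let $X=S_{2p-1}\times K$ be the Young subgroup with $K=S_{r+1}$. Since $X$ contains a $p$-cycle, $H^2(X,L)\ne0$. As $|K|$ is prime to $p$, we have $H^2(X,L)\cong H^2(S_{2p-1},L^K)$, where $L^K$ is the lattice of $K$-fixed vectors. By Lemma \ref{cyclic}, $L^K$ has the constituent $\lambda(2p-1,p)=(p-1,p-2,1,1)$. Frobenius reciprocity now shows that $L$ has a constituent $\lambda\succ(p-1,p-2,1,1)$, and Lemma \ref{strips}(iv) applies.
\end{proof}

\begin{lemma}\label{compare}
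If $p\ge7$ and $2p\le n\le3p-4$, then $f^{\mu(n,p)}>f^{\lambda(n,p)}$.
\end{lemma}

\begin{proof}
Fix $p$, and write $n=2p+r$ and $s=p-r-3\ge1$. We use the hook formula in the form $f^\lambda=n!\prod_{i<j}(\ell_i-\ell_j)/\prod_i\ell_i!$, where the $\ell_i$ are the first column hook lengths. These are $(p+2,p,r+3,1)$ for $\mu(n,p)$ and $(p+r+3,p,2,1)$ for $\lambda(n,p)$. So the ratio of the two degrees is
\[
\rho_r=\frac{f^{\mu(n,p)}}{f^{\lambda(n,p)}}=\frac{4s(s+2)(p+r+3)}{(p^2-4)(r+3)^2}\cdot\frac{(p+r)!}{p!\,(r+1)!}.
\]
In particular $\rho_0=4(p-1)(p^2-9)/(9(p^2-4))>2$. For $s\ge2$, the inequality $(r+3)^2\ge(r+2)(r+4)$ gives
\[
\frac{\rho_{r+1}}{\rho_r}=\frac{s^2-1}{s(s+2)}\cdot\frac{p+r+4}{p+r+3}\cdot\frac{(r+3)^2}{(r+4)^2}\cdot\frac{p+r+1}{r+2}\ \ge\ \frac{s^2-1}{s(s+2)}\cdot\frac{2r+s+4}{r+4}.
\]
The right side exceeds $1$ if $s\ge4$. It is at least $\frac{14}{15}$ if $s=3$, and at least $\frac9{16}$ if $s=2$. Hence $\rho_r>2\cdot\frac{14}{15}\cdot\frac9{16}>1$ for all $r\le p-4$.
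\end{proof}

\begin{lemma}\label{distinct}
Let $n\ge12$. For each large prime $p$ let $\nu(p)$ be $\lambda(n,p)$ or, if $2p\le n$, either of $\lambda(n,p)$ and $\mu(n,p)$. Then the restrictions to $A_n$ of the modules $S^{\nu(p)}$ are absolutely irreducible and pairwise nonisomorphic.
\end{lemma}

\begin{proof}
The partition $\nu(p)$ determines $p$. Indeed $p=\nu(p)_1+2$ if it has three parts, and $p=\nu(p)_2+2$ if it has four. Since $n\ge12$, every large prime is at least $7$, and so each $\nu(p)$ has first part at least $5$ and at most four parts. Hence no $\nu(p)$ is conjugate to any $\nu(q)$, even when $q=p$. The assertion follows from the description of the characters of $A_n$ in \cite[\S2.5]{JK}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lower} } Passing to a subgroup of index $2$ in $\Gamma$ if necessary, we may assume that $G=A_n$. Let $p$ be a large prime, so that $p\ge7$ and $p\le n\le 3p-4$. The class of (\ref{ext}) is nonzero on the subgroup generated by a $p$-cycle. By (B), the same is true of a class with coefficients in $L_{A_n}^{S_n}$. By Lemmas \ref{cyclic} and \ref{noncyclic}, this lattice has a constituent $\nu(p)$ as in Lemma \ref{distinct}. By that lemma and Frobenius reciprocity, the restrictions of the $S^{\nu(p)}$ to $A_n$ are distinct irreducible summands of $\QQ\otimes L$. Therefore $d\ge\sum_p f^{\nu(p)}$, which is at least $F(n)$ by Lemma \ref{compare}. \qed

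\section{Proof of Theorem \ref{upper} -- the large primes}\label{largeprimes}

Our aim here is to find, for each large prime $p$, a $p$-special class on a lattice in $S^{\lambda(n,p)}$. For any odd prime $p\le n$, define
\[
W(n,p)=T_{S_p\times S_{n-p}}^{S_n},
\]
an $RS_n$-lattice of rank $\binom np\binom{p-1}2$. Its constituents are the partitions $\lambda\succ(p-2,1,1)$, each occurring once.

\begin{lemma}\label{induced}
The lattice $W(n,p)$ has a $p$-special class.
\end{lemma}

\begin{proof}
Inflate $\tau$ to $S_p\times S_{n-p}$. Every subgroup of order $p$ in $S_n$ is conjugate to a subgroup of $S_p\times S_{n-p}$ that projects injectively to $S_p$. The inflated class is nonzero on such a subgroup by Lemma \ref{basic}(i), so the result follows from (B).
\end{proof}

When $n=2p$, this lattice has two unwanted principal constituents. They can be removed without introducing torsion.

\begin{lemma}\label{cut}
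Let $p\ge5$. There is an $RS_{2p}$-lattice $U$ with $\QQ\otimes U\cong S^{(p,p-2,1,1)}$ that has a $p$-special class.
\end{lemma}

\begin{proof}
Put $W=W(2p,p)$ and $V=\wedge^3P_{2p}$. For a $p$-subset $B$ of $\{1,\ldots,2p\}$, let $T_B$ be the kernel of $\partial$ on the exterior square of $\langle e_i: i\in B\rangle$. Then $W=\bigoplus_BT_B$. For $x\in V$, let $x_B$ be obtained from $x$ by setting $e_i=0$ for all $i\notin B$. The map
\[
\iota:V\rightarrow W,\qquad x\mapsto(\partial x_B)_B
\]
is an $S_{2p}$-homomorphism.

We claim that $\iota$ is injective modulo $p$. Write $x=\sum_{a<b<c}x_{abc}\,e_a\wedge e_b\wedge e_c$, and extend $x_{abc}$ to an alternating function of the subscripts. For $a,b\in B$, the coefficient of $e_a\wedge e_b$ in $\partial x_B$ is $\sum_{c\in B\setminus\{a,b\}}x_{abc}$. Suppose that all these sums are zero modulo $p$, and fix $a$ and $b$. Comparing two sets $B$ that differ in one point, we see that $x_{abc}$ modulo $p$ is independent of $c\notin\{a,b\}$. Then $(p-2)x_{abc}\equiv0$, so $x\equiv0$, as claimed.

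It follows that $\iota$ is injective and that $\overline W=W/\iota(V)$ is a lattice. The constituents of $V$ are $(2p-2,1,1)$ and $(2p-3,1,1,1)$. So by Lemma \ref{strips}(ii), the only principal constituent of $\overline W$ is $(p,p-2,1,1)$, and it occurs once. Let $U=e\overline W$. By (C), it suffices to show that $\overline W$ has a $p$-special class.

Let $\omega\in H^2(S_{2p},W)$ be $p$-special, and let $\overline\omega$ be its image in $H^2(S_{2p},\overline W)$. Let $C$ be a subgroup of order $p$. Then $C$ lies in a subgroup $Y\cong AGL_1(p)$ that acts naturally on each nontrivial orbit of $C$ and fixes all other points. As a $Y$-module, $V$ is a direct sum of modules induced from rank one modules for the stabilizers $Y_I$ of $3$-subsets $I$. If $p$ does not divide $|Y_I|$, the summand is projective. Otherwise $C\le Y_I$, and since $p>3$ the set $I$ consists of fixed points of $C$. The summand is then the trivial $Y$-module $R$, and $H^2(Y,R)=0$ because $Y$ has no quotient of order $p$. Hence
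\[
H^2(Y,V)=0 .
\]
By the long exact sequence, the map $H^2(Y,W)\to H^2(Y,\overline W)$ is injective, so $\overline\omega$ is nonzero on $Y$. As $C$ is a Sylow $p$-subgroup of $Y$, it follows that $\overline\omega$ is nonzero on $C$.
\end{proof}

\begin{prop}\label{irred}
Let $n\ge12$ and let $p$ be a large prime. There is a $\ZZ S_n$-lattice $M_p$ with $\QQ\otimes M_p\cong S^{\lambda(n,p)}$ that has a $p$-special class.
\end{prop}

\begin{proof}
By (A) we may work over $R$. If $n<2p$, let $M=W(n,p)$, which has a $p$-special class by Lemma \ref{induced}. If $n\ge2p$, let $M$ be induced to $S_n$ from the $(S_{2p}\times S_{n-2p})$-lattice $U$ of Lemma \ref{cut}. Since $n<3p$, every subgroup of order $p$ is conjugate into $S_{2p}$, so $M$ has a $p$-special class by (B).

In both cases the principal summand $eM$ has a $p$-special class by (C), and in particular is nonzero. By Pieri's rule and parts (i) and (iii) of Lemma \ref{strips}, its only constituent is $\lambda(n,p)$, and this occurs once.
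\end{proof}

\noindent{\bf Proof of Theorem \ref{upper}(i) } Let $L$ be the direct sum of the lattices $M_p$ for $p$ large, so that $L$ has rank $F(n)$. The sum of their classes is $p$-special for every large $p$, and so is its restriction to $A_n$. The corresponding extensions have the required property by (A). \qed

\section{Proof of Theorem \ref{upper} -- the small primes}\label{smallprimes}

For these primes the whole induced lattice is small enough. If $p$ is small and odd, let $M_p$ be a $\ZZ S_n$-lattice with $R\otimes M_p\cong W(n,p)$. It has a $p$-special class by Lemma \ref{induced}.

For $p=2$, let $M_2$ be the permutation lattice on the $\binom n2$ pairs, which is induced from the trivial module for $Y=S_2\times S_{n-2}$. Inflate the nonzero element of $H^2(S_2,\ZZ)$ to $Y$. Every involution of $S_n$ is conjugate to an element of $Y$ with nontrivial image in $S_2$, so (B) gives a $2$-special class on $M_2$. (An extension of $M_2$ by $S_n$ without $2$-torsion is known from \cite{GGO}, where it arises as a quotient of the braid group.)

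\medskip
\noindent{\bf Proof of Theorem \ref{upper}(ii) } Let $L$ be the direct sum of the $M_p$ over all primes $p\le n$. Its rank is $F(n)+E(n)$. It is faithful, since it has a constituent of degree greater than $1$. The sum of the classes on the $M_p$ is $p$-special for every prime $p$, so the resulting extension of $L$ by $S_n$ is torsion-free. This gives the manifold for $S_n$, and a double cover gives the manifold for $A_n$. \qed

\medskip
\noindent{\bf Remark } Problem 3 of \cite{Sz} asks for the least dimension when $\Gamma$ is also required to have trivial centre. The answer is again $F(n)+O(1.89^n)$. To see this, take the rank $3$ lattice of the Hantzsche--Wendt manifold, which is the sum of the three nontrivial characters of $S_2\times S_2$ and has a $2$-special class. Replace $M_2$ by the lattice induced from this one, regarded as a module for $S_2\times S_2\times S_{n-4}$. The new lattice has rank $18\binom n4$, and it has a $2$-special class by (B). Now neither $(n)$ nor $(1^n)$ is a constituent of $L$, so the centre of $\Gamma$ is trivial.

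\medskip
\noindent{\bf Remark } Theorem \ref{lower} does not assume that $L$ is faithful. If $G$ acts freely on a torus, the quotient is an aspherical manifold, and its fundamental group is a torsion-free extension (\ref{ext}). So the least dimension of a torus on which $G$ acts freely also lies between $F(n)$ and $F(n)+E(n)$.

\section{Growth: proof of Corollary \ref{growth}}\label{asymp}

We need three results on primes.
\begin{itemize}
\item[(P1)] For large $x$, the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}.
\item[(P2)] An interval of length $y\ge2$ contains $O(y/\log y)$ primes. This is the Brun--Titchmarsh inequality \cite{MV}.
\item[(P3)] For fixed $u>0$, we have $\pi(x+u\sqrt x)-\pi(x)\sim u\sqrt x/\log x$ as $x\to\infty$ outside a set of real numbers of density zero. This is a case of Selberg's unconditional theorem on short intervals \cite{Se}.
\end{itemize}
We also use the standard estimate
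\begin{equation}\label{stirling}
\binom n{n/2+t}\sim 2^n\sqrt{\frac2{\pi n}}\;e^{-2t^2/n},\qquad\text{uniformly for } |t|\le n^{0.6}.
\end{equation}

For $k\le\frac n3+1$, the binomial theorem gives $\binom nk\le2^k(\frac32)^n\le2(\frac32\cdot2^{1/3})^n$. Since $\frac32\cdot2^{1/3}<1.89$, we have $E(n)=O(1.89^n)$. The first assertion of the corollary now follows from Theorems \ref{lower} and \ref{upper}.

\medskip
\noindent{\bf Proof of (i) } By (\ref{deg}),
\begin{equation}\label{crude}
n^{-1}\binom np\le f^{\lambda(n,p)}\le n^2\binom np .
\end{equation}
By (P1), we have $\delta\le n^{0.525}$ for large $n$, and so a prime nearest to $n/2$ is large. Hence $F(n)=\binom n{n/2+\delta}n^{O(1)}$. By (\ref{stirling}) this is $2^ne^{-2\delta^2/n}n^{O(1)}$, and $\delta^2/n\le n^{1/20}$. In particular $E(n)=o(F(n))$, and (i) follows. \qed

\medskip
\noindent{\bf Proof of (ii) } By (\ref{stirling}), (\ref{crude}) and the unimodality of the binomial coefficients, the primes with $|p-n/2|>n^{0.6}$ contribute $o(2^n)$ to $F(n)$. If $n/2<p\le n/2+n^{0.6}$, then $f^{\lambda(n,p)}=O(n\binom np)$ by (\ref{deg}), so these primes contribute $O(n2^n)$. If $p=n/2-t$ with $0\le t\le n^{0.6}$, then (\ref{deg}) gives
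\[
f^{\lambda(n,p)}=\binom np\Big((1+o(1))\frac{nt}2+O(n)\Big)
\]
uniformly in $t$. Put $\phi(u)=ue^{-2u^2}$. Using (\ref{stirling}), we obtain
\begin{equation}\label{sum}
F(n)=(1+o(1))\frac{n2^n}{\sqrt{2\pi}}\,\Sigma(n)+O(n2^n),\qquad \Sigma(n)=\sum_{p\le n/2}\phi\Big(\frac{n/2-p}{\sqrt n}\Big).
\end{equation}
Divide the range of $p$ into intervals of length $\sqrt n$ and apply (P2). This shows that $\Sigma(n)=O(\sqrt n/\log n)$, which gives the upper bound in (ii). It also shows that the primes $p<n/2-a\sqrt n$ contribute at most $\varepsilon(a)\sqrt n/\log n$ to $\Sigma(n)$, where $\varepsilon(a)\to0$ as $a\to\infty$.

Now fix $u>0$, and put $x=n/2-u\sqrt n$, so that $x+\sqrt2\,u\sqrt x=n/2+O(1)$. The values of $x$ for consecutive $n$ differ by $\frac12+o(1)$, and changing $x$ by $O(1)$ changes the prime count in (P3) by $O(1)$. So (P3) implies that
\[
\pi(n/2)-\pi(n/2-u\sqrt n)\sim u\sqrt n/\log n
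\]
for $n$ in a set of density $1$. By a diagonal argument, there is a single set of density $1$ on which this holds for every rational $u>0$. Approximating $\phi$ on $[0,a]$ by step functions and then letting $a\to\infty$, we find that for $n$ in this set
\[
\Sigma(n)\sim\frac{\sqrt n}{\log n}\int_0^\infty\phi(u)\,du=\frac{\sqrt n}{4\log n}.
\]
Substituting in (\ref{sum}) gives the asymptotic formula. \qed

\section{Almost flat manifolds: proof of Theorem \ref{nil}}\label{almostflat}

The fundamental group $\Gamma$ of an almost flat manifold with holonomy group $G$ is torsion-free, and has a finitely generated nilpotent normal subgroup $N$ with $\Gamma/N\cong G$. The factors $L_1,\ldots,L_c$ of the upper central series of $N$ are $\ZZ G$-lattices, and the sum of their ranks is the dimension of the manifold (see \cite{De}).

\begin{lemma}\label{lift}
If a prime $p$ divides $|G|$, then $p$ divides $|H^2(G,L_i)|$ for some $i$.
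\end{lemma}

\begin{proof}
Let $\hat\Gamma$ be the completion of $\Gamma$ with respect to its normal subgroups that lie in $N$ with $p$-power index. The closure $\hat N$ of $N$ is its pro-$p$ completion, and has a central series with factors $\ZZ_p\otimes L_i$. Suppose that the lemma is false. Then $H^2(G,\ZZ_p\otimes L_i)=0$ for all $i$, and by lifting a complement through one factor at a time we see that $\hat\Gamma\to G$ splits. In particular, for a subgroup $C\le G$ of order $p$ there is a homomorphic section $\sigma:C\to\hat\Gamma$.

We show by induction on $c$ that any such section is $\hat N$-conjugate to one with values in $\Gamma$. This will contradict the fact that $\Gamma$ is torsion-free. The induction uses only that $N$ is torsion-free, and the case $N=1$ is trivial. Let $Z=L_1$ be the centre of $N$, with closure $\hat Z=\ZZ_p\otimes Z$. By induction applied to $\Gamma/Z$, we may assume that $\sigma(C)\le\Delta\hat Z$, where $\Delta\le\Gamma$ is an extension of $Z$ by $C$. The class of the split extension $\Delta\hat Z$ is the image of the class of $\Delta$. Since $C$ is a $p$-group, the map $H^j(C,Z)\to H^j(C,\hat Z)$ is bijective for $j=1,2$. The case $j=2$ shows that $\Delta$ splits over $Z$. The case $j=1$ then shows that $\sigma$ is $\hat Z$-conjugate to a section with values in $\Delta$.
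\end{proof}

\noindent{\bf Proof of Theorem \ref{nil} } For the lower bound we may pass to a double cover and assume that $G=A_n$. Let $p$ be a prime with $n/2<p\le n$. By Lemma \ref{lift} and (B), for some $i$ the lattice induced from $L_i$ to $S_n$ has second cohomology of order divisible by $p$. By Lemma \ref{cyclic}, this lattice has $\lambda(n,p)$ as a constituent. So the restriction of $S^{\lambda(n,p)}$ to $A_n$ occurs in $\bigoplus_i\QQ\otimes L_i$. These restrictions are irreducible and distinct by Lemma \ref{distinct}, which gives the first assertion.

By (P1), for large $n$ there is a prime $p$ with $n/2<p\le n/2+n^{0.525}$. So by (\ref{stirling}) and (\ref{crude}), the lower bound is at least $2^{n-O(n^{1/20})}$. Flat manifolds are almost flat, so the matching upper bound follows from Corollary \ref{growth}. \qed

\begin{thebibliography}{99}

\bibitem{AK} L. Auslander and M. Kuranishi, On the holonomy group of locally Euclidean spaces, \emph{Ann. of Math.} {\bf 65} (1957), 411--415.

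\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} {\bf 83} (2001), 532--562.

\bibitem{Br} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{Ch} L. S. Charlap, \emph{Bieberbach Groups and Flat Manifolds}, Springer, 1986.

\bibitem{CW} G. Cliff and A. Weiss, Torsion free space groups and permutation lattices for finite groups, \emph{Contemp. Math.} {\bf 93} (1989), 123--132.

\bibitem{De} K. Dekimpe, \emph{Almost-Bieberbach Groups: Affine and Polynomial Structures}, Lecture Notes in Math. 1639, Springer, 1996.

\bibitem{GGO} D. L. Gon\c calves, J. Guaschi and O. Ocampo, A quotient of the Artin braid groups related to crystallographic groups, \emph{J. Algebra} {\bf 474} (2017), 393--423.

\bibitem{GL} R. M. Guralnick and M. W. Liebeck, Permutation representations of nonsplit extensions involving alternating groups, \emph{Israel J. Math.} {\bf 229} (2019), 181--191.

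\bibitem{HMSS} H. Hiller, Z. Marciniak, C.-H. Sah and A. Szczepa\'nski, Holonomy of flat manifolds with $b_1=0$, II, \emph{Quart. J. Math. Oxford} {\bf 38} (1987), 213--220.

\bibitem{HS} G. Hiss and A. Szczepa\'nski, On torsion free crystallographic groups, \emph{J. Pure Appl. Algebra} {\bf 74} (1991), 39--56.

\bibitem{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{LS} R. Lutowski and A. Szczepa\'nski, Minimal non-solvable Bieberbach groups, arXiv:2302.11368.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, The large sieve, \emph{Mathematika} {\bf 20} (1973), 119--134.

\bibitem{Pl} W. Plesken, Minimal dimensions for flat manifolds with prescribed holonomy, \emph{Math. Ann.} {\bf 284} (1989), 477--486.

\bibitem{Se} A. Selberg, On the normal density of primes in small intervals, and the difference between consecutive primes, \emph{Arch. Math. Naturvid.} {\bf 47} (1943), 87--105.

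\bibitem{Sz} A. Szczepa\'nski, Problems on Bieberbach groups and flat manifolds, \emph{Geom. Dedicata} {\bf 120} (2006), 111--118; arXiv:math/0507355.

\end{thebibliography}

\end{document}
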